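\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\sinr}{\mathit{sinr}}
\newcommand{\tsinr}{\widetilde{\mathit{sinr}}}
\newcommand{\nrg}{\mathit{nrg}}
\newcommand{\rank}{\mathit{rank}}
\newcommand{\key}{\mathit{key}}
\newcommand{\outs}{\mathit{out}}
\newcommand{\ins}{\mathit{in}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\polylog}{polylog}

\title{Dynamic SINR Queries with Arbitrary Powers in Logarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the SINR model, a receiver hears a transmitter when the signal of that transmitter exceeds the sum of the noise and all other signals by a prescribed factor. An approximate SINR query names the only transmitter that might be heard at a given point and estimates its ratio to within a factor of $1\pm\eps$. For $n$ transmitters of arbitrary powers in the plane, subject to insertions and deletions, Aronov, Bar-On, and Katz answer such a query in randomized time $O(\eps^{-3/2}\sqrt n\polylog n)$.

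We reduce the query time to $O(L^2\log L\cdot\log n)$, where $L=\log(1/\eps)$. The dependence on $n$ is optimal, and the dependence on $1/\eps$ drops from polynomial to polylogarithmic. Our data structure is deterministic, has size $O(nL^2)$, and meets the time bound in the worst case for queries and in the amortized sense for updates. It works on a real RAM without the floor function and needs no bound on the ratios between powers or between distances. For a fixed set of transmitters, the query time becomes $O(\log n+L^2)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The \emph{Signal to Interference plus Noise Ratio (SINR) model} describes reception when many transmitters share one channel. Let $S$ be a set of $n$ distinct points in the plane, the transmitters, and let $p(s)>0$ be the power of $s\in S$. At a receiver $q\notin S$, the signal of $s$ has \emph{strength} $\nrg(s,q)=p(s)/|qs|^\alpha$, and $s$ is \emph{received} when
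\[
 \sinr(q,s)=\frac{\nrg(s,q)}{\sum_{s'\in S\setminus\{s\}}\nrg(s',q)+N}\ \ge\ \beta .
\]
Here $|qs|$ is the Euclidean distance, $\alpha\ge1$ and $\beta>1$ are constants, and $N\ge0$ is the noise. A ratio with zero denominator is taken to be infinite.

At most one transmitter is received at each point, and the resulting partition of the plane is the \emph{SINR diagram}. Avin et al.~\cite{Avin12} proved that its reception regions are convex and fat when all powers are equal, and Kantor et al.~\cite{Kantor11} investigated the far less regular diagrams that arise from unequal powers. Both papers give static structures for approximate point location, with quadratic preprocessing time. Aronov and Katz~\cite{AK18} treated batches of queries.

Fix $0<\eps\le1/4$ and put $L=\log_2(1/\eps)$. The answer to an \emph{approximate SINR query} at $q$ consists of a transmitter $s$ and a number $\tsinr$ such that
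\begin{itemize}
\item[(Q1)] $\sinr(q,s')\le1$ for all $s'\in S\setminus\{s\}$, so that only $s$ can be received, and
\item[(Q2)] $(1-\eps)\,\sinr(q,s)\le\tsinr\le(1+\eps)\,\sinr(q,s)$.
\end{itemize}

Aronov, Bar-On, and Katz~\cite{ABK} introduced the dynamic version of the problem, in which transmitters come and go. They sort the signals into classes of nearly equal strength and find the size of each class by range counting. For equal powers, orthogonal range counting suffices. For arbitrary powers their method needs halfplane range counting, and the query time rises to about $\sqrt n$. Their bounds, which are the best we are aware of, appear in Table~\ref{tab}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Power}&\textbf{Space}&\textbf{Query}&\textbf{Update}\\\hline
Uniform \cite{ABK}&$O(\eps^{-1/2}n\log^2n)$&$O(\eps^{-3/2}\log^4n)$&$O(\eps^{-1/2}\log^3n)$\\
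Arbitrary \cite{ABK}&$O(\eps^{-1/2}n\polylog n)$&$O(\eps^{-3/2}\sqrt n\polylog n)$&$O(\eps^{-1/2}\polylog n)$\\
Arbitrary, Thm.~\ref{th:main}&$O(nL^2)$&$O(L^2\log L\cdot\log n)$&$O(L^2\log L\cdot\log n)$\\\hline
Arbitrary \cite{ABK}&$\eps^{-O(1)}n\polylog n$&$\eps^{-O(1)}\polylog n$&static\\
Arbitrary, Thm.~\ref{th:static}&$O(nL^2)$&$O(\log n+L^2)$&static\\\hline
\end{tabular}
\caption{Earlier and new bounds. Update times are amortized. The two earlier structures for arbitrary powers are randomized.}
\label{tab}
\end{table}

We dispense with range counting and treat the interference as a potential field. The tools for evaluating such a field in the static case are classical: the fast multipole method of Greengard and Rokhlin~\cite{GR87} and the well-separated pair decomposition of Callahan and Kosaraju~\cite{CK95}. The latter authors also described a dynamic multipole method with $O(\log^2n)$ time per operation at fixed precision~\cite{CK95dyn}, which is the closest precursor of our approach. De Berg et al.~\cite{BCHR26} have recently reported errors and gaps in the dynamic decomposition behind that method. They also point out that many dynamic quadtree algorithms use operations that a real RAM lacks. We use neither that decomposition nor such operations.

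The difficulty is that, with arbitrary powers, transmitters at $\Omega(n)$ different distance scales can all matter at one receiver. We handle all scales at once by distributing the pairs (receiver, transmitter) among a constant number of trees, each balanced by a top tree~\cite{AHLT05}. The trees come from coloring a hierarchy of nets~\cite{KL04,CG06}. This idea is borrowed from work on tree covers~\cite{ADMSS95,BFN22}, and La and Le~\cite{LL24} have used it in a dynamic setting. A tree cover serves every pair \emph{at least} once, however, whereas a sum must count every pair \emph{exactly} once. Our main addition is a constant-size set of labels at each vertex, from which one can decide at a lowest common ancestor whether this tree is responsible for a pair.

We work on a real RAM with arithmetic, comparisons, square roots, and the map $x\mapsto x^\alpha$, which is needed to evaluate even one signal. We have not tried to keep constants small, and we make no claim about floating-point stability.

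\paragraph*{Our results and organization}
Section~\ref{sec:sums} gives a general dynamic structure for sums over well-separated pairs. In Section~\ref{sec:nonuniform} we use it twice, once for (Q1) and once for (Q2), and obtain our main result, Theorem~\ref{th:main}: deterministic $O(L^2\log L\cdot\log n)$-time queries and updates for arbitrary powers. These bounds improve on those of~\cite{ABK} even for uniform power. When no ratio exceeds~$1$, condition (Q1) does not force $s$ to be the strongest transmitter. Section~\ref{sec:ext} shows how to return a nearly strongest one in that case too, in $\eps^{-O(1)}\log n$ time. Section~\ref{sec:sic} treats successive interference cancellation, and Section~\ref{sec:static} treats a fixed set of transmitters.

\section{Sums over separated pairs}
\label{sec:sums}

Let $(\M,+)$ be a commutative monoid. For every two distinct points $u,w$ of the plane, let $\phi_{uw}\colon\M\to\M$ be an additive map with $\phi_{uw}(0)=0$. Suppose that an element of $\M$ occupies $O(\sigma)$ space, and that an addition or an application of $\phi_{uw}$ takes $O(\tau)$ time and $O(\sigma)$ space, where $\tau\ge\sigma\ge1$. Each $s\in S$ carries a \emph{value} $m(s)\in\M$. For $0<\theta\le1/8$, a \emph{$\theta$-sum} at $q\notin S$ is any element of the form
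\begin{equation}
\label{eq:sum}
 \sum_{s\in S}\phi_{u_sw_s}(m(s)),\qquad\text{where } |qu_s|\le\theta|u_sw_s| \text{ and } |sw_s|\le\theta|u_sw_s| \text{ for all } s\in S.
\end{equation}
Our goal is to compute $\theta$-sums while $S$ changes. Set $K=\lceil5/\theta\rceil\ge40$. In this section, $O(\cdot)$ hides factors polynomial in~$K$.

The structure is built on a superset $P$ of $S$, of size $O(n)$. The additional points have value $0$. They are deleted points and, during a query, the query point.

\subsection{Nets and bridges}

Fix \emph{scales} $r_j>0$, $j\in\mathbb Z$, with $8\le r_{j+1}/r_j<64$. The oldest point of $P$ has rank $\infty$, and every other point has an integer rank. A \emph{node of level $j$} is a pair $(y,j)$ with $y\in P$ and $j\le\rank(y)$. When measuring distances we identify it with $y$. We maintain two properties.
\begin{itemize}
\item[(N1)] Distinct nodes of level $j$ are more than $r_j$ apart.
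\item[(N2)] Each node $(y,j)$ has a \emph{parent} of level $j+1$ within distance $4r_{j+1}$. If $j<\rank(y)$, the parent is $(y,j+1)$.
\end{itemize}
Between operations, the distance in (N2) will be at most $r_{j+1}$. Ranks and parents never change once assigned. Let $a_j(s)$ be the level-$j$ ancestor of the point $s$; for $j\le\rank(s)$ this is $(s,j)$. Since $\sum_{i\le j}r_i\le\frac87r_j$,
\begin{equation}
\label{eq:anc}
 |s\,a_j(s)|<5r_j,\qquad\text{and between operations}\quad |s\,a_j(s)|<2r_j .
\end{equation}

Two nodes of level $j$, possibly equal, are \emph{close} if their distance is at most $Kr_j$. Close nodes have close parents, because $Kr_j+8r_{j+1}\le Kr_{j+1}$. A \emph{bridge} is an ordered pair of nodes of the same level that are not close but have close parents.

\begin{observation}
\label{obs:bridge}
For distinct $q,s\in P$, there is exactly one $j$ for which $(u,w)=(a_j(q),a_j(s))$ is a bridge. This \emph{bridge of $(q,s)$} satisfies $|qu|,|sw|\le\theta|uw|$ and $(K-10)r_j<|qs|<(K+10)r_{j+1}$.
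\end{observation}
\begin{proof}
The two ancestors are not close at low levels, coincide at high levels, and remain close once they are close. The inequalities follow from \eqref{eq:anc}, since $|uw|>Kr_j$ and the parents are within $Kr_{j+1}$ of each other.
\end{proof}

If $u$ and $w$ are nodes of one level that are not close, then all pairs $(q,s)$ with $q$ below $u$ and $s$ below $w$ have the same bridge. We call it the bridge \emph{above} $(u,w)$.

The \emph{labels} of a node $v=(y,j)$ are the nodes of level $j-1$ within distance $4Kr_j$ of $v$. They form a set $\Lambda(v)$ of size $O(1)$, by (N1). This set contains $(y,j-1)$ and all other children of $v$. We call $v$ \emph{busy} if $|\Lambda(v)|>1$. Put $h=\lceil\log_84K\rceil$.

\begin{lemma}
\label{lem:busy}
There are $O(|P|)$ busy nodes.
\end{lemma}
\begin{proof}
Let $(y,j)$ have a label $(z,j-1)$ with $z\ne y$. Then $|yz|\le4Kr_j\le r_{j+h}$. By (N1), some $x\in\{y,z\}$ has $j-1\le\rank(x)<j+h$. Charge $(y,j)$ to $x$. A point $x$ is charged from at most $h+1$ levels $j$, and on each of them only by the $O(1)$ nodes within distance $4Kr_j$ of $x$.
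\end{proof}

\subsection{Colored trees}

When a node of level $j$ is created, it receives a permanent \emph{color}: the least positive integer not used by an older node of level $j$ within distance $4Kr_j$. By (N1), all colors lie in a fixed range $1,\dots,\chi$ with $\chi=O(1)$. A node that is not busy has color $1$. The color of a bridge $(u,w)$ is the color of the parent of $u$.

Fix a color $t$, and let $v$ be a node of level $j$. At most one node of level $j+1$ and color $t$ lies within distance $2Kr_{j+1}$ of $v$. If there is one, it is the \emph{$t$-parent} of $v$. Otherwise the $t$-parent of $v$ is its ordinary parent. In both cases the $t$-parent is within $2Kr_{j+1}$ of $v$, so the $t$-children of any node are among its labels.

Suppose that $(y,j)$ is not busy. Then no other node of level $j$ is within $4Kr_j$ of $y$. Hence $(y,j-1)$ is a $t$-child of $(y,j)$, and it is the only one. In particular, the sufficiently low nodes of a point $s$ form a chain of $t$-parents. Following this chain upward defines the \emph{$t$-ancestor} $a_j^t(s)$ on every level, and
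\begin{equation}
\label{eq:tanc}
 |s\,a^t_j(s)|\le\tfrac{16}{7}Kr_j .
\end{equation}

\begin{lemma}
\label{lem:meet}
If the bridge of $(q,s)$ has level $j$ and color $t$, then $a^t_{j+1}(q)=a^t_{j+1}(s)$.
\end{lemma}
\begin{proof}
The node $v=a_{j+1}(q)$ has color $t$ and is close to $a_{j+1}(s)$. By \eqref{eq:anc}, both $q$ and $s$ are within $(K+5)r_{j+1}$ of $v$. By \eqref{eq:tanc}, both $a_j^t(q)$ and $a_j^t(s)$ are within $(K+5+\frac27K)r_{j+1}\le2Kr_{j+1}$ of $v$. Thus $v$ is the $t$-parent of both.
\end{proof}

\begin{claim}
\label{cl:labels}
If $u\in\Lambda(v)$, then the ordinary parent of $u$ is a label of the $t$-parent of $v$.
\end{claim}
\begin{proof}
Let $j$ be the level of $v$. The two nodes in question have levels $j$ and $j+1$, and their distance is at most $4r_j+4Kr_j+2Kr_{j+1}\le4Kr_{j+1}$.
\end{proof}

We turn the $t$-parent relation into a finite tree $T_t$. Place a \emph{point leaf} $s$ below the chain of each $s\in P$, place a root above the chain of the oldest point, and suppress all nodes that are not busy. Each edge of $T_t$ thus stands for a path whose interior nodes are not busy. The tree has $O(|P|)$ vertices and degree $O(1)$. A busy node may be childless in $T_t$, which does no harm.

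Give a point leaf $s$ the single label $s$, and give the root a single dummy label. Let $z$ be a label of a vertex of $T_t$, and let $v$ be that vertex or one of its ancestors in $T_t$. If $v$ is a node of level $j$, let $z^v$ be the \emph{ordinary} ancestor of $z$ of level $j-1$. If $v$ is the root, let $z^v$ be the dummy label. Claim~\ref{cl:labels} shows by induction that $z^v\in\Lambda(v)$; for a point leaf $s$, start the induction from $(s,i-1)\in\Lambda((s,i))$ with $i$ sufficiently low. Consequently each edge of $T_t$ carries a map from the labels of its lower end to those of its upper end, and $z\mapsto z^v$ is a composition of such maps.

\subsection{Query algorithm}

Let $v$ be a busy node, viewed as a vertex of $T_t$, and let $u,w\in\Lambda(v)$. If $u$ and $w$ are not close and the bridge $(u',w')$ above $(u,w)$ has color $t$, set $\psi_v(u,w)=\phi_{u'w'}$. In all other cases, and at the root, let $\psi_v(u,w)$ be the zero map. For $q\in P$ define
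\[
 X_t(q)=\sum_{s\in P\setminus\{q\}}\psi_x(q^x,s^x)(m(s)),\qquad\text{where } x=\operatorname{lca}_{T_t}(q,s).
\]

\begin{lemma}
\label{lem:once}
For $q\in P\setminus S$, the element $\sum_{t=1}^{\chi}X_t(q)$ is a $\theta$-sum at $q$, with $(u_s,w_s)$ the bridge of $(q,s)$.
\end{lemma}
\begin{proof}
Fix $s$, and let $j$ be the level of its bridge $(u_s,w_s)$. Consider a color $t$, and let $i$ be the level of $x=\operatorname{lca}_{T_t}(q,s)$, so that $q^x=a_{i-1}(q)$ and $s^x=a_{i-1}(s)$. If these two nodes are not close, the bridge above them is $(u_s,w_s)$. Hence $s$ contributes $0$ to $X_t(q)$ unless $t$ is the color of that bridge. When it is, Lemma~\ref{lem:meet} gives $i-1\le j$. Then $q^x$ and $s^x$ are not close, and $s$ contributes $\phi_{u_sw_s}(m(s))$. Points outside $S$ contribute $0$, and Observation~\ref{obs:bridge} supplies the inequalities in~\eqref{eq:sum}.
\end{proof}

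To evaluate $X_t(q)$ we use top trees. Consider a tree with at most two \emph{exposed} vertices. A vertex of a subtree $C$ is a \emph{boundary} vertex if it is exposed or is incident to an edge outside $C$. A \emph{cluster} is a connected subtree with at least one edge and at most two boundary vertices. A \emph{top tree} is a binary tree of clusters whose root is the whole tree and whose leaves are the single edges. Each of its internal clusters is the union of its two children, which share exactly one vertex.

\begin{theorem}[Alstrup et al.~\cite{AHLT05}]
\label{th:top}
For a forest on $n$ vertices, top trees of height $O(\log n)$ can be maintained in linear space under the operations of adding an edge, removing an edge, and choosing the exposed vertices. Each operation takes $O(\log n)$ worst-case time and creates and destroys $O(\log n)$ clusters. A surviving cluster keeps its edges and its boundary vertices.
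\end{theorem}

Expose the root of $T_t$, and possibly one point leaf. The highest vertex $v$ of a cluster $C$, its \emph{top}, is then a boundary vertex. A second boundary vertex $b$, if there is one, is its \emph{bottom}. Let $P(C)$ be the set of point leaves in $C$. The \emph{summary} of $C$ contains the elements
\[
 \outs_C(w)=\sum_{s\in P(C),\ s^v=w}m(s),\qquad w\in\Lambda(v).
\]
If $C$ has a bottom, the summary also contains the map $g_C\colon\Lambda(b)\to\Lambda(v)$, $u\mapsto u^v$, and the elements
\[
 \ins_C(u)=\sum_{s\in P(C)\setminus\{b\}}\psi_x(u^x,s^x)(m(s)),\qquad u\in\Lambda(b),\quad\text{where } x=\operatorname{lca}_{T_t}(b,s).
\]
When the root and the leaf $q$ are exposed, $X_t(q)=\ins_{T_t}(q)$. A query therefore adds $q$ to $P$ if it is absent, exposes the root and $q$ in every tree, and adds up $\chi$ stored elements.

\begin{lemma}
\label{lem:merge}
Given the edge maps and the tables $\psi_v$, the summary of a cluster can be computed from the summaries of its children in $O(\tau)$ time.
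\end{lemma}
\begin{proof}
For a single edge, $g_C$ is the edge map and $\ins_C=0$, while $\outs_C$ involves at most one value. Now let $C=C_1\cup C_2$. The shared vertex $c$ is a boundary vertex of both children.

If $C_i$ has the same top as $C$, then $\outs_{C_i}(w)$ is added to $\outs_C(w)$. Otherwise the top of $C_i$ is the bottom of the other child $C'$, and $\outs_{C_i}(w)$ is added to $\outs_C(g_{C'}(w))$.

Suppose that $C$ has a bottom $b$, and let $C_1$ be the child containing the edge from $b$ to its parent. Then $b$ is the bottom of $C_1$, and the points of $P(C_1)$ contribute $\ins_{C_1}(u)$ to $\ins_C(u)$. For the points $s\in P(C_2)$ there are three cases.
\begin{itemize}
\item $c=b$. Then $b$ is the top of $C_2$ and $\operatorname{lca}(b,s)=b$. By additivity, these points contribute $\sum_{w\in\Lambda(b)}\psi_b(u,w)(\outs_{C_2}(w))$.
\item $c$ is the top of both children. Then $b$ and $s$ are reached from $c$ through different edges, so $\operatorname{lca}(b,s)=c$. The contribution is $\sum_{w\in\Lambda(c)}\psi_c(g_{C_1}(u),w)(\outs_{C_2}(w))$.
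\item $c$ is the top of $C_1$ and the bottom of $C_2$. The path from $b$ to $s$ goes up to $c$ first, so $\operatorname{lca}(b,s)=\operatorname{lca}(c,s)$. The contribution is $\ins_{C_2}(g_{C_1}(u))$.
\end{itemize}
In the first two cases $g_C=g_{C_1}$, and in the third $g_C=g_{C_2}\circ g_{C_1}$. All label sets have size $O(1)$.
\end{proof}

\subsection{Implementation}
\label{sec:impl}

\subparagraph*{Scales}
Rounding to a power of $8$ is not a real-RAM operation, so we choose the scales on demand. A level is represented by its scale. The scales chosen so far are kept in a search tree, and any two differ by a factor of at least~$8$. To find the scale following $r$, return the successor of $r$ if it is less than $64r$, and otherwise insert and return $8r$. The preceding scale is found symmetrically. To find the level $j$ with $r_j<\delta\le r_{j+1}$, insert $\delta$ unless $(\delta/8,8\delta)$ already contains a scale, and take $O(1)$ steps from a scale in that interval.

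Two scales reported as consecutive have ratio less than $64$, so nothing is later inserted between them. At any moment, repeating these steps would extend the chosen scales to a full sequence $(r_j)$ consistent with all answers given so far. We may therefore reason as though that sequence had been fixed in advance. The procedures below leave $O(|P|)$ scales in the tree, so each request takes $O(\log n)$ time.

\subparagraph*{Stored information}
Each point $y\in P$ stores its rank, the parent of its highest node, and a search tree of its busy nodes with their colors and labels. We also store the trees $T_t$ with their edge maps and top trees, and each table $\psi_v$ as a list of bridge endpoints. Finally, we keep $P$ in the structure of the following lemma, which is proved at the end of the section.

\begin{lemma}
\label{lem:ann}
A planar set $P$ can be stored in $O(|P|)$ space so that each of the following takes $O(\log|P|)$ worst-case time: inserting a point, and finding, for a given $x$, a point $y\in P$ with $|xy|\le2\min_{z\in P}|xz|$.
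\end{lemma}

\begin{claim}
\label{cl:prim}
Each of the following can be found in $O(\log n)$ time:
(a) the node $a_j(y)$;
(b) the bridge of two points, or above two nodes that are not close;
(c) all nodes of level $j$ within $8Kr_j$ of a location $x$;
(d) the edges of $T_t$ whose paths contain a given node.
\end{claim}
\begin{proof}
(a) Let each point refer to the point of the parent of its highest node. This defines a tree that grows by adding leaves and in which ranks increase upward. We need the first point of rank at least $j$ on the path from $y$ to the root. The jump pointers of Myers~\cite{Myers83}, which take constant time and space per leaf, support such a search in $O(\log n)$ time.

(b) Observation~\ref{obs:bridge} leaves $O(1)$ possible levels, which we test using (a). For two nodes, use their points.

(c) Obtain $y$ from Lemma~\ref{lem:ann}. A node $z$ that we seek satisfies $|zy|\le3|zx|\le3Kr_{j+1}$. By \eqref{eq:anc} it is a label of $a_{j+1}(y)$, so we scan these labels.

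(d) We find $t$-parents by (c), and $t$-children by scanning labels. If $(y,j)$ is not busy, the nearest vertex below it is the next lower busy node of $y$, or else the leaf $y$. To go up from any node $(y,j)$, find the largest $i$ with $j\le i\le\rank(y)$ such that none of $(y,j+1),\dots,(y,i)$ is busy. The nearest vertex above is the $t$-parent of $(y,i)$, or the root if $i=\infty$. For a busy node, apply these searches to its $t$-children as well.
\end{proof}

In particular, one edge map or one table $\psi_v$ can be computed in $O(\log n)$ time.

\subparagraph*{Adding a point}
To add $x\notin P$, obtain $y$ from Lemma~\ref{lem:ann}, and find $j_0$ with $r_{j_0}<|xy|/2\le r_{j_0+1}$. All points of $P$ are farther than $r_{j_0}$ from $x$, and \eqref{eq:anc} gives
\begin{equation}
\label{eq:near}
 |x\,a_j(y)|\le4r_j\qquad\text{for all } j>j_0 .
\end{equation}

If $x$ is a query point, set $\rank(x)=j_0$ and make $a_{j_0+1}(y)$ the parent of $(x,j_0)$. If $x$ is being inserted into $S$, try $j=j_0+1,j_0+2,\dots$ until Claim~\ref{cl:prim}(c) reveals a node of level $j$ within $r_j$ of $x$. Then set $\rank(x)=j-1$ and make that node the parent of $(x,j-1)$. Both rules preserve (N1) and (N2), and the second preserves the stronger form of (N2). Write $\Delta=\rank(x)-j_0$. By \eqref{eq:near}, the $\Delta$ nodes $(x,j)$ with $j>j_0$ are busy.

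On a level $j\le j_0-h$, no old point is within $4Kr_j$ of $x$. There $(x,j)$ is not busy and no label set changes. Nothing changes above level $\rank(x)+1$ either. For each of the $O(1+\Delta)$ remaining levels $j$, we list the old nodes within $8Kr_j$ of $x$, before modifying anything. This list determines the color of $(x,j)$ and the old nodes that gain the label $(x,j-1)$. It also determines $\Lambda((x,j))$, since every old node in that set is a label of its own parent, which is on the list. We record these changes.

Call a node \emph{affected} if it is a new node of level at least $j_0-h$, a label of such a node, or an old node that gains a label. There are $O(1+\Delta)$ affected nodes. An old node can change its $t$-parent only to a new node, of which it is then a label. Hence an unaffected old node keeps its $t$-parent and its labels. It also keeps its table $\psi_v$, because ordinary parents and colors are permanent. It follows that an edge of $T_t$ whose path, ends included, avoids the affected nodes is the same before and after the change, and so is its edge map.

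Using Claim~\ref{cl:prim}(d) before and after the change, we list the other $O(1+\Delta)$ edges. We remove the old ones, add the new ones, and compute the new edge maps and tables. We then expose the root, and only now compute the summaries of the new clusters, bottom-up. A surviving cluster contains no affected vertex, so its summary remains valid. By Theorem~\ref{th:top} and Lemma~\ref{lem:merge}, adding $x$ takes $O((1+\Delta)\tau\log n)$ time in all.

\subparagraph*{Queries and updates}
A query point has $\Delta=0$, so a query takes $O(\tau\log n)$ time in the worst case. We log the changes that it makes, including the choice of new scales, and undo them afterwards.

To change a value $m(s)$, we recompute the summaries of the $O(\log n)$ clusters containing the leaf $s$. A deletion sets the value to $0$, and an insertion at a point already in $P$ just resets its value. When $|P|>2|S|$, we start afresh and insert the points of $S$ one by one. There are fewer of them than there were deletions since the previous rebuilding, so these deletions pay for the work. Between rebuildings, busy nodes remain busy. By Lemma~\ref{lem:busy}, the numbers $\Delta$ of all insertions since the last fresh start therefore add up to $O(|P|)$. We have proved the following.

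\begin{theorem}
\label{th:sums}
There is a deterministic structure of size $O(\sigma n)$, built in $O(\tau n\log n)$ time, that computes a $\theta$-sum or changes a value in $O(\tau\log n)$ worst-case time, and inserts or deletes a point in $O(\tau\log n)$ amortized time. The hidden factors are polynomial in $1/\theta$.
\end{theorem}

\subparagraph*{Finding a nearby point}
It remains to prove Lemma~\ref{lem:ann}. Boxes with holes and the search by increasing distance are due to Arya et al.~\cite{AMNSW98}, and similar subdivisions are maintained dynamically in~\cite{Besp98,BCHR26}. We include a proof to make clear that no rounding is needed.

\begin{proof}[Proof of Lemma~\ref{lem:ann}]
Rectangles are axis-parallel and half-open, and $\ell(\cdot)$ denotes the longer side length. A \emph{box} is a rectangle of aspect ratio at most $4$, or the whole plane. A \emph{cell} of \emph{size} $\ell(B)$ is a box $B$, possibly with a rectangular \emph{hole} $A$ removed. The \emph{margins} of $A$ are the four distances between corresponding sides of $A$ and $B$. We require both side lengths of $A$, and every nonzero margin, to be at least $\ell(A)/20$.

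We maintain a partition of the plane into cells. A cell contains at most one point of $P$, and none if it has a hole. Each cell has a \emph{representative} in $P$, which is its own point if it has one. All of the cell lies within $\gamma\ell(B)$ of the representative, where $\gamma=15000$.

\emph{Insertion.} If the cell containing the new point $x$ has neither a hole nor a point, we just store $x$ in it. Otherwise let $B$ be its box and let $A$ be its hole or its point; a point has $\ell(A)=0$. Let $D\le\ell(B)$ be the longer side of the bounding rectangle of $A\cup\{x\}$. Move each side of this rectangle outward, to the corresponding side of $B$ if that is within $2D$, and by $D$ otherwise. The resulting rectangle $W$ has sides in $[D/4,5D]$, and its nonzero margins in $B$ are at least $D$. So $B\setminus W$ is empty or a cell. Each margin of $A$ in $W$ equals its margin in $B$ or is at least $D$.

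If $\ell(A)\ge D/100$, the lines through the sides of $A$ cut $W\setminus A$ into at most eight rectangles with sides in $[D/2000,5D]$. We cut these into $O(1)$ boxes with sides in $[D/2000,D/1000]$.

If $\ell(A)<D/100$, we cut $W$ by a grid with spacings in $[D/8,D/4]$. In each direction, at most one inner grid line passes within $D/100$ of $A$. We shift it by at most $3D/100$, so that its distance from $A$ is at least $D/100$. The spacings now lie in $[0.095D,0.28D]$, so the grid consists of boxes. One of them contains $A$, which becomes its hole or its point, and a different one contains $x$.

In both cases the old cell is replaced by $O(1)$ valid cells, and $x$ can represent those without a point.

\emph{Packing.} A cell of size at least $\rho$ has area $\Omega(\rho^2)$ within distance $\rho$ of each of its points $z$. Indeed, if it has no hole or $\ell(A)\le\rho/8$, it includes three quarters of any square of side $\rho/4$ that lies in $B$ and contains $z$. Otherwise $z$ lies in the strip of $B$ beyond one side of $A$, and both sides of that strip are at least $\rho/160$. As cells are disjoint, there is a constant $c_0$ such that, for all $x$ and $\delta>0$, fewer than $c_0$ cells of size at least $\delta/\gamma$ are within distance $\delta$ of $x$.

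\emph{Search.} Locating the cell of $x$ tells us whether $x\in P$. If not, let $\delta>0$ be the distance from $x$ to $P$. We list the $c_0$ cells nearest to $x$ (or all cells, if there are fewer) and return the nearest of their representatives. If the cell of a nearest point is listed, the answer is exact. Otherwise all $c_0$ listed cells are within $\delta$ of $x$. One of them then has size less than $\delta/\gamma$, and its representative is within $2\delta$ of $x$.

To find cells, keep the history tree, in which a replaced cell is the parent of the cells replacing it, with a dummy root on top. It has $O(|P|)$ vertices and constant degree, and an insertion adds $O(1)$ leaves. Maintain a top tree on it with the root exposed, and store with each cluster the union of the current cells in it. This region is the union of some children of the top, minus some children of the bottom. It therefore has constant complexity and can be computed from the two child clusters in constant time. Point location is a single descent, and an insertion changes $O(\log|P|)$ regions.

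To list cells by distance, keep a list of clusters covering the unreported cells, initially just the root cluster. Remove the cluster whose region is nearest to $x$ and descend from it, always into the nearer child, adding the other child to the list. This reaches a nearest unreported cell. Each of the $c_0$ rounds takes $O(\log|P|)$ time.
\end{proof}

\section{Arbitrary powers}
\label{sec:nonuniform}

We apply Theorem~\ref{th:sums} to two monoids, with $\theta=1/8$ in both cases.

\subsection{The candidate}
\label{sec:cand}

Put $\kappa=\lceil(5/3)^\alpha\rceil$. An element of the first monoid is a multiset of at most $\kappa$ pairs (key, transmitter). Pairs are ordered by key, and ties are broken by the lexicographic order of the transmitters. The sum of two elements consists of the $\kappa$ largest pairs in their union, or all of them if there are fewer. The map $\phi_{uw}$ multiplies all keys by $|uw|^{-\alpha}$. It preserves the order and is therefore additive. Let $m(s)=\{(p(s),s)\}$. Here $\sigma,\tau=O(1)$.

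A $\theta$-sum at $q$ lists the $\min\{\kappa,n\}$ transmitters with the largest values of $\key(s)=p(s)/|u_sw_s|^\alpha$. By \eqref{eq:sum}, we have $|qs|/|u_sw_s|\in[1-2\theta,1+2\theta]$, and so
\begin{equation}
\label{eq:key}
 \key(s'')\ge\key(s')\quad\Longrightarrow\quad \nrg(s'',q)\ge\Bigl(\frac{1-2\theta}{1+2\theta}\Bigr)^{\alpha}\nrg(s',q)\ge\frac{\nrg(s',q)}{\kappa}.
\end{equation}
The \emph{candidate} is a listed transmitter whose true strength at $q$ is largest.

\begin{lemma}
\label{lem:cand}
For every $\theta\le1/8$, the candidate $s$ satisfies \textup{(Q1)}.
\end{lemma}
\begin{proof}
Let $s'\ne s$. If $s'$ is listed, then $s$ alone is at least as strong as $s'$. If it is not, then by \eqref{eq:key} the $\kappa$ listed transmitters together are at least as strong as $s'$. In both cases $\sinr(q,s')\le1$.
\end{proof}

\subsection{The interference}
\label{sec:intrf}

We use a multipole-type expansion~\cite{GR87}, evaluated by fast Fourier transforms in the spirit of~\cite{EB96}. Identify the plane with $\mathbb C$. Let $d=\lceil\alpha+L+3\rceil$, let $f(\xi)=(1+\xi)^{-\alpha/2}$ for $|\xi|<1$, and let $f_d$ be the Taylor polynomial of $f$ of degree $d$ at $0$. Write $f_d(z-1)=\sum_kc_kz^k$, with $c_k=0$ for $k>d$. These coefficients are computed once, in $O(d^2)$ time. Define a column vector and a matrix, with indices $0\le a,b\le d$, by
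\[
 e(z)_a=\frac{z^a}{a!},\qquad (H_{uw})_{ab}=\frac{(a+b)!\,c_{a+b}}{(u-w)^{a+b}} .
\]
The second monoid consists of the complex $(d+1)\times(d+1)$ matrices under addition. With $^*$ denoting the conjugate transpose, put
\[
 m(s)=p(s)\,e(-s)e(-s)^*,\qquad \phi_{uw}(M)=\frac{H_{uw}MH_{uw}^*}{|uw|^{\alpha}},\qquad E_q(M)=e(q)^{\mathsf T}M\,\overline{e(q)} .
\]
Both $\phi_{uw}$ and $E_q$ are linear.

\begin{lemma}
\label{lem:expansion}
If $u\neq w$ and $|qu|,|sw|\le|uw|/8$, then $E_q(\phi_{uw}(m(s)))$ is a real number between $(1-\frac\eps2)\nrg(s,q)$ and $(1+\frac\eps2)\nrg(s,q)$.
\end{lemma}
\begin{proof}
Let $\xi=\frac{q-s}{u-w}-1=\frac{(q-u)-(s-w)}{u-w}$, so that $|\xi|\le1/4$. By the binomial theorem,
\[
 e(q)^{\mathsf T}H_{uw}\,e(-s)=\sum_{k=0}^d\frac{c_k}{(u-w)^k}\sum_{a+b=k}\binom ka q^a(-s)^b=f_d(\xi).
\]
Therefore
\[
 E_q(\phi_{uw}(m(s)))=\frac{p(s)}{|uw|^\alpha}|f_d(\xi)|^2,\qquad\text{whereas}\qquad \nrg(s,q)=\frac{p(s)}{|uw|^\alpha}|f(\xi)|^2 .
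\]
On the circle of radius $1/2$ about $0$ we have $|f|\le2^{\alpha/2}$. By Cauchy's estimate, the $k$th Taylor coefficient of $f$ has modulus at most $2^{\alpha/2+k}$. Hence $|f(\xi)-f_d(\xi)|\le2^{\alpha/2}\sum_{k>d}2^{-k}=2^{\alpha/2-d}$. Since $|f(\xi)|\ge2^{-\alpha/2}$, we get $|f_d(\xi)/f(\xi)-1|\le2^{\alpha-d}\le\eps/8$. Finally, $(1+\eps/8)^2\le1+\eps/2$ and $(1-\eps/8)^2\ge1-\eps/2$.
\end{proof}

\subparagraph*{Query algorithm}
Find the candidate $s$ with the first structure. In the second structure, set the value of $s$ to $0$, compute a $\theta$-sum $X$ at $q$, and restore the value. Return $s$ and
\[
 \tsinr=\frac{\nrg(s,q)}{E_q(X)+N}.
\]
Lemma~\ref{lem:cand} gives (Q1). All strengths are positive, so by Lemma~\ref{lem:expansion} the denominator is within a factor of $1\pm\eps/2$ of the true one. This gives (Q2).

\subparagraph*{Implementation}
The entries of $H_{uw}$ depend only on $a+b$, and they can be computed in $O(d)$ time. Multiplying this matrix by a vector is a convolution, which takes $O(d\log d)$ time; the necessary roots of unity, of order a power of two, are obtained by square roots. Applying $\phi_{uw}$ takes $2(d+1)$ such products. Thus $\sigma=O(L^2)$ and $\tau=O(L^2\log L)$. Updates are passed to both structures, and Theorem~\ref{th:sums} yields our main result.

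\begin{theorem}
\label{th:main}
Let $0<\eps\le1/4$ and $L=\log_2(1/\eps)$. A set of $n$ transmitters in the plane with arbitrary positive powers can be maintained in a deterministic data structure of size $O(nL^2)$ that answers an approximate SINR query in
\[
 O(L^2\log L\cdot\log n)
\]
worst-case time. The same bound holds in the worst case for changing the power of a transmitter, and in the amortized sense for inserting or deleting one. The structure is built in $O(L^2\log L\cdot n\log n)$ time.
\end{theorem}

\begin{remark}
For fixed $\eps$, the query time is optimal in our model. Each transmitter is received at all points sufficiently near it, so a query must be able to return any of $n$ records. The record returned is determined by the outcomes of comparisons, so some query makes $\Omega(\log n)$ of them. At the other extreme, $\eps=n^{-c}$ with $c$ constant costs only $O(\log^3n\log\log n)$ time per operation.
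\end{remark}

\section{An extension: receivers that hear nothing}
\label{sec:ext}

One may want to know the best available ratio even when it is below~$1$. For this, run the structure of Section~\ref{sec:cand} with $\theta=\eps/(8\alpha)$. Let $s$ be the candidate and let $s^*$ be a strongest transmitter at $q$; it also has the largest ratio. Some listed transmitter has key at least $\key(s^*)$, so \eqref{eq:key} gives
\[
 \nrg(s,q)\ge(1-4\theta)^\alpha\,\nrg(s^*,q)\ge(1-\tfrac\eps2)\,\nrg(s^*,q).
\]
Suppose that $s\ne s^*$, and let $I$ be the denominator of $\sinr(q,s^*)$. By (Q1), $\nrg(s^*,q)\le I$. The denominator of $\sinr(q,s)$ is thus $I+\nrg(s^*,q)-\nrg(s,q)\le(1+\eps/2)I$. As $(1-\eps/2)/(1+\eps/2)\ge1-\eps$, we arrive at the following.

\begin{theorem}
With $\eps^{-O(1)}n$ space and $\eps^{-O(1)}\log n$ worst-case query time and amortized update time, one can guarantee, in addition to \textup{(Q1)} and \textup{(Q2)}, that both the strength and the ratio of the returned transmitter are at least $1-\eps$ times their maxima over $S$.
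\end{theorem}

In particular, this is a dynamic structure for approximate multiplicatively weighted nearest neighbors in the plane. See~\cite{HK15,GSW} for static ones.

\section{Successive interference cancellation}
\label{sec:sic}

A receiver that has decoded a signal can subtract it and then attempt the next one~\cite{Avin17}. Let $s_1,s_2,\dots$ be the transmitters in order of decreasing strength at $q$. We say that $s_k$ is \emph{decodable at threshold $\beta$} if, for every $i\le k$, the ratio of $s_i$ is at least $\beta$ once $s_1,\dots,s_{i-1}$ are removed.

Assume that $1+\eps<\beta$. Following~\cite{ABK}, we simulate the process for a given target $s_k$. Each round performs a query at $q$. If $\tsinr<\beta$, we reject. Otherwise we accept if the candidate is the target, and else set its two values to $0$ and continue. At the end all values are restored.

If round $i$ does not reject, its candidate has ratio at least $\beta/(1+\eps)>1$ and must be $s_i$. Hence there are at most $k$ rounds. Conversely, if $s_i$ has ratio at least $\beta/(1-\eps)$ in round $i$, then it is the candidate by (Q1), and the round does not reject by (Q2).

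\begin{theorem}
For arbitrary powers, the simulation takes $O(kL^2\log L\cdot\log n)$ worst-case time. It accepts if $s_k$ is decodable at threshold $\beta/(1-\eps)$, and rejects if $s_k$ is not decodable at threshold $\beta/(1+\eps)$.
\end{theorem}

The corresponding bound in~\cite{ABK} is $O(k\eps^{-3/2}\sqrt n\polylog n)$.

\section{The static setting}
\label{sec:static}

When $S$ is fixed, the two passes of the classical multipole method~\cite{GR87,CK95} can replace the colored trees. Build the hierarchy of Section~\ref{sec:sums} on $P=S$, in $O(n\log n)$ time. For a bridge $(u,w)$, both $u$ and $w$ are labels of the parent of $u$, which is therefore busy. So there are $O(n)$ bridges, and they can be read off the label sets. In each of our two monoids, and with respect to ordinary parents, define
\[
 M(w)=\sum_{s\text{ below }w}m(s),\qquad F(v)=\sum_{\substack{\text{bridges }(u,w)\\ u=v\text{ or }u\text{ above }v}}\phi_{uw}(M(w)).
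\]
A node that is not busy has one child, and the two nodes agree in both $M$ and $F$. It thus suffices to compute these elements at the busy nodes and their children, $M$ bottom-up and $F$ top-down, using $O(n)$ monoid operations. For any other node, a search as in Claim~\ref{cl:prim}(d) retrieves them in $O(\log n)$ time. Below the lowest busy node of a point $y$ we have $M=m(y)$, and above all busy nodes we have $F=0$.

Given $q$, add it to the hierarchy as a query point, and let $v$ be the parent of its highest node. Only $O(1)$ new nodes have a busy parent, so only $O(1)$ bridges start at a new node. List these bridges and undo the addition. The bridge of any pair $(q,s)$ is either on the list or starts at or above $v$. By Observation~\ref{obs:bridge},
\[
 X=F(v)+\sum_{\text{listed }(u,w)}\phi_{uw}(M(w))
\]
is a $\theta$-sum at $q$.

In the first monoid, $X$ yields the candidate $s$. In the second we need only $E_q(X)$. Each of its terms takes $O(d^2)$ time, if we first form the row vector $e(q)^{\mathsf T}H_{uw}$. Finally, we find the bridge $(u_s,w_s)$ as in Claim~\ref{cl:prim}(b) and subtract $E_q(\phi_{u_sw_s}(m(s)))$. This is exactly the term that $s$ contributed, so Lemma~\ref{lem:expansion} applies to the remainder as before.

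\begin{theorem}
\label{th:static}
A fixed set of $n$ transmitters with arbitrary positive powers can be preprocessed deterministically, in $O(n\log n+nL^2\log L)$ time, into a structure of size $O(nL^2)$ that answers an approximate SINR query in $O(\log n+L^2)$ worst-case time.
\end{theorem}

\begin{thebibliography}{99}\small

\bibitem{AHLT05} S.~Alstrup, J.~Holm, K.~de~Lichtenberg, and M.~Thorup, \emph{Maintaining information in fully dynamic trees with top trees}, ACM Trans. Algorithms, 1 (2005); arXiv:cs/0310065, Theorem~1.

\bibitem{ABK} B.~Aronov, G.~Bar-On, and M.~J. Katz, \emph{Resolving SINR queries in a dynamic setting}, SIAM J. Comput., 49 (2020); arXiv:1804.10654.

\bibitem{AK18} B.~Aronov and M.~J. Katz, \emph{Batched point location in SINR diagrams via algebraic tools}, ACM Trans. Algorithms, 14 (2018).

\bibitem{ADMSS95} S.~Arya, G.~Das, D.~M. Mount, J.~S. Salowe, and M.~Smid, \emph{Euclidean spanners: short, thin, and lanky}, in Proc. STOC, 1995.

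\bibitem{AMNSW98} S.~Arya, D.~M. Mount, N.~S. Netanyahu, R.~Silverman, and A.~Y. Wu, \emph{An optimal algorithm for approximate nearest neighbor searching in fixed dimensions}, J. ACM, 45 (1998).

\bibitem{Avin17} C.~Avin, A.~Cohen, Y.~Haddad, E.~Kantor, Z.~Lotker, M.~Parter, and D.~Peleg, \emph{SINR diagram with interference cancellation}, Ad Hoc Networks, 54 (2017).

\bibitem{Avin12} C.~Avin, Y.~Emek, E.~Kantor, Z.~Lotker, D.~Peleg, and L.~Roditty, \emph{SINR diagrams: Convexity and its applications in wireless networks}, J. ACM, 59 (2012).

\bibitem{BFN22} Y.~Bartal, O.~N. Fandina, and O.~Neiman, \emph{Covering metric spaces by few trees}, J. Comput. System Sci., 130 (2022).

\bibitem{BCHR26} S.~de~Berg, J.~Conradi, I.~van~der~Hoog, and E.~Rotenberg, \emph{Dynamic quadtrees and the Real-RAM}, arXiv:2611.41285, 2026.

\bibitem{Besp98} S.~N. Bespamyatnikh, \emph{An optimal algorithm for closest-pair maintenance}, Discrete Comput. Geom., 19 (1998).

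\bibitem{CK95} P.~B. Callahan and S.~R. Kosaraju, \emph{A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields}, J. ACM, 42 (1995).

\bibitem{CK95dyn} P.~B. Callahan and S.~R. Kosaraju, \emph{Algorithms for dynamic closest pair and $n$-body potential fields}, in Proc. SODA, 1995.

\bibitem{CG06} R.~Cole and L.-A. Gottlieb, \emph{Searching dynamic point sets in spaces with bounded doubling dimension}, in Proc. STOC, 2006.

\bibitem{EB96} W.~D. Elliott and J.~A. Board, Jr., \emph{Fast Fourier transform accelerated fast multipole algorithm}, SIAM J. Sci. Comput., 17 (1996).

\bibitem{GR87} L.~Greengard and V.~Rokhlin, \emph{A fast algorithm for particle simulations}, J. Comput. Phys., 73 (1987).

\bibitem{GSW} J.~Gudmundsson, M.~P. Seybold, and S.~Wong, \emph{Approximating multiplicatively weighted Voronoi diagrams: Efficient construction with linear size}, arXiv:2112.12350.

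\bibitem{HK15} S.~Har-Peled and N.~Kumar, \emph{Approximating minimization diagrams and generalized proximity search}, SIAM J. Comput., 44 (2015).

\bibitem{Kantor11} E.~Kantor, Z.~Lotker, M.~Parter, and D.~Peleg, \emph{The topology of wireless communication}, in Proc. STOC, 2011.

\bibitem{KL04} R.~Krauthgamer and J.~R. Lee, \emph{Navigating nets: Simple algorithms for proximity search}, in Proc. SODA, 2004.

\bibitem{LL24} A.~La and H.~Le, \emph{Dynamic locality sensitive orderings in doubling metrics}, arXiv:2408.14617, 2024.

\bibitem{Myers83} E.~W. Myers, \emph{An applicative random-access stack}, Inform. Process. Lett., 17 (1983).

\end{thebibliography}

\end{document}
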